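# Exact quenching laws for classical and quantum scrambling over a saddle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal out-of-time-ordered correlators (OTOCs) grow more slowly over a barrier than its linear instability suggests. We prove a semiclassical formula for the quantum OTOC of an open barrier in any dimension, and of a one-dimensional double well, which holds up to and beyond the Ehrenfest time with exponentially small error. It gives the factor-of-two reduction of the rate together with its prefactor, an explicit law for the effect of thermal fluctuations, and a closed form for the quantum reduction. The thermal law allows asymmetric couplings, which can raise the rate above the barrier frequency.

## Introduction

The spreading of information in a thermal quantum system can be followed through the OTOC

$$C(t)=\frac1Z{\rm Tr}\big[e^{-(1-\nu)\beta\hat H}\hat K^\dagger e^{-\nu\beta\hat H}\hat K\big],\qquad \hat K=[\hat A(t),\hat B],\tag{1}$$

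where $Z$ is a time-independent normalisation [1,2]. The plain thermal average is $\nu=0$, the symmetric regularisation is $\nu=1/2$, and the Kubo form is the average over $0\le\nu\le1$. The growth rate is usually compared with the Maldacena-Shenker-Stanford (MSS) bound $2\pi k_BT/\hbar$ [2].

A saddle with imaginary frequency $\omega_b$ is enough to produce exponential growth. Xu, Scaffidi and Cao derived $\omega_b$ as a lower bound on the rate [3], and rates near $\omega_b$, rather than $2\omega_b$, are found in integrable models [3–5]. Sadhasivam *et al.* [6] attributed this halving to escape from the saddle. They found numerically that classical and quantum thermal fluctuations lower the rate further, and proposed a static Hessian average as an estimate, which worked only for symmetric couplings. Instantons become important near and below $T_c=\hbar\omega_b/2\pi k_B$ [7].

More recently, Wiggins gave a formal microcanonical trace formula, for times well below the Ehrenfest time, in which the instability depends on the transverse actions [8]. Michel *et al.* studied the effect of a chaotic separatrix layer [9]. Cotler and Hernández proved bounds on the rate with $\hbar\to0$ taken at fixed time [10]. To our knowledge, no controlled formula has been given for the thermal OTOC over a saddle that extends to the Ehrenfest time.

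In this article, we derive such a formula and extract from it one factor for each stage of the quenching. The quantum factor resembles the encounter integrals of chaotic systems [11] and the eikonal formula of black-hole scattering [12], but here it comes with an error bound. The proofs are in the appendices.

Let $h=|p|^2/2+V(q)$ in $d=n+1$ dimensions, with $\hbar$ measured in units of a fixed classical action. The potential is smooth, and bounded together with all its derivatives. It has a saddle of height $V_b$ at the origin, with Hessian eigenvalues $-\omega_b^2,\Omega_1^2,\dots,\Omega_n^2$. The operators $\hat A,\hat B$ are Weyl quantisations of real, smooth, compactly supported functions $a,b$, and $\Delta$ is the maximum of $|h-V_b|$ on their supports. We treat two cases.

**(I) Open barrier, any $d$.** Here $V_b>0$, and $V$, $q\cdot\nabla V$ and $\nabla^2V$ tend to zero at infinity. The saddle is the only trajectory of energy $V_b$ that is bounded for all times. We require $\Delta<\delta$, where $\delta>0$ depends only on $V$. An example is $V=V_b(1+2y^2)e^{-y^2-f(y)x^2}$, for any smooth $f$ with $\inf f>0$ that is bounded with all its derivatives.

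**(II) Double well, $d=1$.** For some $E_1>V_b$, the set $h\le E_1$ is compact, and its only equilibria are the saddle and two nondegenerate minima. The observables are supported in $h<E_1$, so they may cover both wells.

The trajectories that stay near the saddle form its $2n$-dimensional centre manifold $\mathcal K$. We cut it off at energy $V_b+2\delta$, and write $\varphi_t$ for its flow and $dz$ for its Liouville measure. For $d=1$ it is a point of unit weight. Near $\mathcal K=\{u=v=0\}$ there are coordinates in which

$$\dot u=[\Lambda(z)+O(v)]u,\qquad \dot v=-[\Lambda(z)+O(u)]v,\qquad \dot z=\mathcal V(z)+O(uv),\tag{2}$$

with $\Lambda(0)=\omega_b$ and $\{u,v\}=1$ on $\mathcal K$. Put $\Lambda_t(z)=\int_0^t\Lambda(\varphi_rz)\,dr$.

Let $\psi^+(u,z)$ and $\psi^-(v,z)$ be the points $(u,0,z)$ and $(0,v,z)$. We extend them along the whole unstable and stable manifolds using the full flow $\Phi_t$, through $\Phi_t\psi^\pm(u,z)=\psi^\pm(e^{\pm\Lambda_t(z)}u,\varphi_tz)$. The observables enter only through

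$$w_z^+(u)=a(\psi^+(u,z)),\qquad w_z^-(v)=b(\psi^-(v,z)).\tag{3}$$

For a canonical pair with $[\hat u,\hat v]=i\sigma$, define

$$G(\sigma;w^+,w^-)=\big\|[w^+(\hat u),w^-(\hat v)]\big\|_{\rm HS}^2=\frac{\sigma}{2\pi}\iint\frac{dk\,dl}{(2\pi)^2}\,|D^+(k)|^2|D^-(l)|^2\,{\rm sinc}^2\frac{\sigma kl}{2},\tag{4}$$

where $D^\pm$ is the Fourier transform of the derivative of $w^\pm$ and ${\rm sinc}\,x=\sin x/x$. The second form follows because $[e^{ik\hat u},e^{il\hat v}]$ has Weyl symbol $-2i\sin(\sigma kl/2)e^{i(ku+lv)}$. Finally, set

$$s=\hbar e^{\omega_bt},\qquad t_E=\omega_b^{-1}\ln(1/\hbar).$$

**Theorem.** *In cases (I) and (II) there is a constant $0<c<1/100$, depending only on the system, such that*

$$C(t)=\frac{e^{-\beta V_b}}{Z(2\pi\hbar)^n}\left[\int_{\mathcal K}dz\,e^{-\beta(h(z)-V_b)}\,G\big(\hbar e^{\Lambda_t(z)};w^+_{\varphi_tz},w^-_z\big)+O\big(s\,e^{-\omega_bt/25}\big)\right]\tag{5}$$

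*for $t_0\le t\le(1+c)t_E$, $0\le\beta\Delta\le ct$ and $0\le\nu\le1$. The time $t_0$ and the error constant depend only on the system and on $a,b$.*

To separate the quenching processes, write (4) at $z=0$ as

$$G=\mathcal A\,\sigma\,Q(\sigma),\qquad \mathcal A=\frac{\|(w_0^+)'\|_2^2\,\|(w_0^-)'\|_2^2}{2\pi}.$$

We assume $\mathcal A\neq0$. The function $Q$ is an average of ${\rm sinc}^2$, so $0<Q\le1$ and $Q(0)=1$.

The factor of two is now immediate. For $d=1$, letting $\hbar\to0$ at fixed $t$ gives the classical OTOC

$$C_{\rm cl}(t)=\frac{\mathcal A\hbar}{Z}e^{-\beta V_b}e^{\omega_bt}\big[1+O(e^{-\omega_bt/25})\big].\tag{6}$$

The lower bound of ref. [3] is therefore attained. In the double well, repeated passages over the barrier change neither the rate nor the prefactor.

We turn next to thermal fluctuations in case (I). Assume that no integer combination $\sum m_j\Omega_j$ with $0<\sum|m_j|\le4$ vanishes. Label the unstable normal mode by $0$, set $\zeta_0=-\omega_b^2$ and $\zeta_j=\Omega_j^2$, and let subscripts on $V$ denote derivatives at the saddle. Define

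$$\kappa_j=\frac1{4\omega_b\Omega_j}\left[V_{00jj}-\sum_{m=0}^n\frac{V_{00m}V_{jjm}}{\zeta_m}-2\sum_{m=0}^n{\rm Re}\frac{V_{0jm}^2}{(\omega_b+i\Omega_j)^2+\zeta_m}\right]\tag{7}$$

and $\mu_j=\beta\Omega_j+\kappa_jt$. The $\kappa_j$ are the familiar anharmonic constants coupling the reaction coordinate to the stable modes [13].

Fix any $M>0$ and take $\Delta$ small enough, depending on $M$. Appendix B shows that as $t\to\infty$, uniformly for $\beta\le Mt$, $\mu_j\ge t/M$ and $s\le M$,

$$C(t)=\frac{\mathcal A\hbar}{Z}e^{-\beta V_b}\times e^{\omega_bt}\times\prod_{j=1}^n\frac1{\hbar(\beta\Omega_j+\kappa_jt)}\times\overline Q\,[1+o(1)],\tag{8}$$

$$\overline Q=\int_{\mathbb R_+^n}dJ\,\Big(\prod_j\mu_je^{-\mu_jJ_j}\Big)\,Q\big(se^{-t\kappa\cdot J}\big)\le1.\tag{9}$$

The three time-dependent factors in (8) describe escape, thermal fluctuations and quantum interference.

For $s\ll1$ we have $\overline Q\to1$, and the logarithmic derivative of the leading term is

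$$\lambda_{\rm cl}(t)=\omega_b-\sum_{j=1}^n\frac{\kappa_j}{\beta\Omega_j+\kappa_jt}.\tag{10}$$

More precisely, the slope of $\ln C$ between $t_1$ and $t_2$ is the mean of (10) over that interval, up to $o(1)/(t_2-t_1)$. If all $\kappa_j>0$, the rate approaches $\omega_b$ only as $\omega_b-n/t$. At fixed temperature, this tail is independent of the coupling strengths.

Equation (10) explains both the success and the failure of the static estimate in ref. [6]. For a symmetric coupling $\gamma x^2y^2/2$, equation (7) gives $\kappa=\gamma/2\omega_b\Omega$. When $\kappa t\ll\beta\Omega$, the rate is $\omega_b-\gamma k_BT/2\omega_b\Omega^2$. This is the square root of the thermal average of $-\partial_x^2V$ on $x=0$, to first order in $T$.

For asymmetric couplings, the last sum in (7) describes the driven response of the modes, which a static average omits. A pure $\gamma xy^2/2$ coupling leaves $\partial_x^2V$ unchanged, yet gives

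$$\kappa=-\frac{\gamma^2}{2\omega_b\Omega(\omega_b^2+4\Omega^2)}<0.$$

Thermal fluctuations then *raise* the rate above $\omega_b$.

The quantum factor can be evaluated for the quartic double well $V=V_b-\omega_b^2x^2/2+\omega_b^4x^4/16V_b$, the uncoupled model of ref. [6]. We level the potential off above an arbitrary energy $E_1>V_b$. We take $a=x$ and $b=p$, multiplied by an energy cutoff that equals one up to some energy between $V_b$ and $E_1$.

The separatrix is $x=\pm\ell\,{\rm sech}\,\omega_bt$ with $\ell^2=8V_b/\omega_b^2$. With $u,v\simeq(p\pm\omega_bx)/\sqrt{2\omega_b}$ and $L^2=64V_b/\omega_b$, this gives

$$w^+(L\xi)=\frac{2\ell\xi}{1+\xi^2},\qquad w^-(L\xi)=\frac{2\omega_b\ell\,\xi(1-\xi^2)}{(1+\xi^2)^2}.$$

Their Fourier transforms in $\xi$ have moduli $2\pi\ell e^{-|k|}$ and $2\pi\omega_b\ell\,|1-|l||\,e^{-|l|}$. The $k$ integral in (4) is elementary, and (5) becomes

$$C(t)=\frac{\pi\hbar V_b}{2\omega_bZ}e^{-\beta V_b}e^{\omega_bt}\Big[\mathcal Q\Big(\frac{\hbar\omega_be^{\omega_bt}}{64V_b}\Big)+O(e^{-\omega_bt/25})\Big],\qquad \mathcal Q(\sigma)=4\int_0^\infty\frac{l^2(1-l)^2e^{-2l}}{1+\sigma^2l^2/4}\,dl.\tag{11}$$

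The function $\mathcal Q$ is strictly decreasing, so the leading quantum rate is always below $\omega_b$. It behaves as $1-21\sigma^2/8$ at small $\sigma$ and as $4/\sigma^2$ at large $\sigma$. The OTOC therefore peaks at $t_E+O(1)$ and then *decays* as $e^{-\omega_bt}$. Since $c<1/100$, the error remains negligible throughout the range of the theorem.

Over an open barrier, a transverse mode replaces this decay by a plateau. For $n=1$, $\kappa>0$ and fixed $\beta$, equations (8) and (9) give

$$C(t)\propto t^{-1}\int_0^sQ(\sigma)\,d\sigma.$$

The integral converges as $s\to\infty$, because $w_0^\pm$ have compact support and hence $Q=O(\sigma^{-2})$.

The formula has limits. It requires $\beta=O(\ln\hbar^{-1})$, so it does not cover $T\sim T_c$ or decide whether a saddle can saturate the MSS bound. It also excludes coupled wells in $d\ge2$, where returning trajectories can be chaotic. The coupled simulations of ref. [6] lie outside these hypotheses. Within them, (5) is independent of $\nu$ and contains only the classical Boltzmann weight. Quantum thermal fluctuations thus contribute only to the error term, and the leading quantum reduction is dynamical.

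In conclusion, the semiclassical OTOC over a saddle is determined by the trapped motion on $\mathcal K$ and by the values of the observables on its stable and unstable manifolds. Escape fixes the exponent $\omega_b$. Each stable mode supplies a factor $(\beta\Omega_j+\kappa_jt)^{-1}$, which can slow or accelerate the growth. Interference supplies the factor $\overline Q\le1$, which ends the growth at the Ehrenfest time.

## Appendix A: Proof of the theorem

Write $\omega=\omega_b$ and $a_r=a\circ\Phi_r$, and set

$$\tau=t/2,\qquad\varepsilon=e^{-\omega\tau},\qquad R=\varepsilon^{-1/6},\qquad\text{so that }\hbar=s\varepsilon^2.$$

We fix a small $\eta>0$ at the end and put $c=\eta/(1+\omega)$. The notation $F\lessapprox F'$ means $F\le Ce^{C'\eta t}F'$, where $C'$ is independent of $\eta$. Thus $s$, $e^{\beta\Delta}$ and all fixed powers of $t$ and $\beta$ are $\lessapprox1$. We take $t$ large throughout.

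### Standard tools

Let $\#_\sigma$ be the Moyal product with Planck constant $\sigma$, and let

$$\|F\|_{N,m}=\max_{|\alpha|\le N}\sup_\xi\,(1+|\xi|)^{-m}|\partial^\alpha F(\xi)|.$$

Fix $m=24+d$. For some $N=N(d)$ the Weyl calculus [14] gives

$$\|{\rm Op}_\hbar F\|_{\rm HS}=(2\pi\hbar)^{-d/2}\|F\|_2,\qquad \|{\rm Op}_\sigma F\|\le C\sum_{|\alpha|\le N}|\sigma|^{|\alpha|/2}\|\partial^\alpha F\|_\infty,\tag{A1}$$

$$|(F\#_\sigma F')(0)|\le C(1+|\sigma|)^{N+m}\|F\|_{N,m}\|F'\|_{N,m}.\tag{A2}$$

These are the Hilbert–Schmidt identity, the Calderón–Vaillancourt bound, and continuity of the product on polynomially weighted symbols. The dependence on $\sigma$ follows by rescaling. The identity in (A1) also implies $\|F\#_\sigma F'\|_2\le\|{\rm Op}_\sigma F\|\,\|F'\|_2$, and likewise with the factors exchanged.

Differentiating the product with respect to its Planck constant gives

$$F\#_\sigma F'-F'\#_\sigma F=\frac{i\sigma}2\int_{-1}^1d\theta\sum_j\big(\partial_{q_j}F\,\#_{\theta\sigma}\,\partial_{p_j}F'-\partial_{p_j}F\,\#_{\theta\sigma}\,\partial_{q_j}F'\big).\tag{A3}$$

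The same integral over $[0,1]$ equals $F\#_\sigma F'-FF'$.

### Coordinates

The local invariant-manifold and foliation theorems [15] give coordinates of any prescribed finite smoothness near the saddle in which

$$\dot u=\lambda_+u,\qquad\dot v=-\lambda_-v,\qquad\dot z=\mathcal V(z)+O(uv).$$

We need $4N+8$ derivatives. Small sublevel sets of $h$ on the centre manifold are invariant, since $h$ has a strict minimum there.

Multiply $u$ by

$$\exp\Big\{-\int_{-\infty}^0[\lambda_+(u_r,0,z_r)-\lambda_+(0,0,z_r)]\,dr\Big\},$$

with the integral taken along the trajectory through $(u,0,z)$. The integral converges with the required derivatives: $u_r$ decays at a rate near $\omega$, whereas derivatives of $z_r$ grow at an arbitrarily small rate. This makes the equation for $u$ linear on $v=0$.

Treat $v$ likewise, and rescale it by a function of $z$ so that $\{u,v\}=1$ on $\mathcal K$. The flow preserves this bracket, so the two rates agree on $\mathcal K$. This gives (2). The Liouville measure is $[1+O(|u|+|v|)]\,du\,dv\,dz$.

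Choose a coordinate box $\mathcal N$ on which the Jacobian of the vector field, and the square brackets in (2), are within $\eta$ of their values at the saddle. Take its $u$ and $v$ sides short compared with its $z$ sides. Trajectories of energy near $V_b$ then enter through the $v$ faces and leave through the $u$ faces.

### Classical estimates

On the region $|h-V_b|\le3\delta$ in case (I), and $h\le E_1$ in case (II), we claim that for $r\ge0$

$$\|D^j\Phi_{\pm r}\|\le C_je^{j(\omega+C\eta)r},\qquad \|\nabla a_{r}\|_2^2+\|\nabla b_{-r}\|_2^2\le Ce^{(\omega+C\eta)r}.\tag{A4}$$

In the first bound it suffices to treat $j=1$. Higher orders follow by induction from Duhamel's formula for the differentiated variational equation.

*Case (I).* Outside a large ball $\mathcal B$ in configuration space, $d^2|q|^2/dt^2\ge V_b$ and $\|\nabla^2V\|\le\eta^2$. A trajectory therefore visits $\mathcal B$ during a single time interval.

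There are $T_0$ and $\delta$ such that a trajectory with $|h-V_b|\le3\delta$ which lies in $\mathcal B$ for $|r|\le T_0$ lies in $\mathcal N$ at $r=0$. Otherwise, a limit of counterexamples would be a second bounded trajectory of energy $V_b$. By convexity of $|q|^2$, the same holds for any larger ball, with the same $\delta$ and a larger $T_0$. We may thus assume that $\mathcal B$ contains the supports of $a$ and $b$.

Outside $\mathcal B$, tangent vectors grow at a rate of at most $\eta$ in the norm $\eta|\delta q|+|\delta p|$. Hence $\|D\Phi_{\pm r}\|\le Ce^{\omega T+C\eta r}$, where $T\le r$ is the time spent in $\mathcal N$. This proves the first bound.

Next, $\|\nabla a_r\|_2^2\le C\int_{{\rm supp}\,a}\|D\Phi_{-r}\|^2$, because a symplectic matrix and its inverse have equal norms. Suppose a point of ${\rm supp}\,a$ spends a long backward time $T$ in $\mathcal N$. Its image under $\Phi_{-T_0}$ then has $|v|\le Ce^{-(\omega-\eta)T}$, so such points have volume at most $Ce^{-(\omega-\eta)T}$. Summing over unit intervals of $T$ proves the bound for $a$, and time reversal proves it for $b$.

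*Case (II).* Let $\rho(X)$ be the distance from $X$ to the separatrix. Write a solution of the variational equation as $\alpha X_h+\alpha'\nabla h/|\nabla h|^2$, where $X_h$ is the Hamiltonian vector field. Then $\alpha'$ is constant and $|\dot\alpha|\le C|\alpha'|/|\nabla h|^2$.

Near the separatrix, the Morse lemma gives $|\nabla h(X)|\asymp|X|$ and $|h-V_b|\asymp|X|\rho(X)$. It also gives $|\nabla h|^2\ge C^{-1}|h-V_b|$ along the whole orbit. Away from the separatrix, $|\nabla h|$ varies along each orbit by a bounded factor. In both regions it follows that

$$\|D\Phi_{\pm r}(X)\|\le C(1+r)/\rho(X).\tag{A5}$$

For $|h-V_b|\le3\delta$, each excursion outside $\mathcal N$ stretches tangent vectors by a bounded factor. Each complete passage through $\mathcal N$ takes a time that diverges as $\delta\to0$. For small $\delta$, the excursions therefore add at most $\eta$ to the growth rate. Together with (A5) at other energies, this proves the first bound in (A4). The second follows by integrating the square of the smaller of the two gradient bounds, since $\{\rho<\rho_0\}$ has area $O(\rho_0)$.

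We also need the behaviour of $w_z^\pm$ at large argument. In case (I) these functions are supported in a fixed interval. In case (II) the homoclinic loops give $\psi^+(u)=\psi^-(c_\pm/u)$ for large $|u|$, with one constant for each loop. In both cases, all the derivatives of $w_z^\pm$ that we use, of order at least one, are $O((1+|u|)^{-2})$.

### Propagation

We use the standard device of propagating each operator for half the time [16]. Conjugation by the propagator commutes with the weights in (1), so we may replace $\hat K$ by $[\hat A(\tau),\hat B(-\tau)]$.

For this Hamiltonian, $(i/\hbar)[\hat H,{\rm Op}F]$ has symbol $\{F,h\}$ plus a remainder. After Fourier transformation from $p$ to $y$, the remainder is the transform of $F$ multiplied by a factor of modulus

$$\big|\hbar^{-1}[V(q+\hbar y/2)-V(q-\hbar y/2)]-y\cdot\nabla V(q)\big|\le C\hbar^2|y|^3.$$

Its $L^2$ norm is thus at most $C\hbar^2\|\nabla^3F\|_2$.

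The support of $a_r$ has constant volume, so (A4) gives, for $r\le\tau$,

$$\|\nabla^3a_r\|_2\le C\|\nabla a_r\|_2^{1/2}\|\nabla^5a_r\|_2^{1/2}\lessapprox\varepsilon^{-11/4}.$$

By Duhamel's formula,

$$(2\pi\hbar)^{d/2}\|\hat A(\tau)-{\rm Op}\,a_\tau\|_{\rm HS}\lessapprox\hbar^2\varepsilon^{-11/4}\lessapprox s\varepsilon^{5/4},$$

and similarly for $\hat B(-\tau)$. Also $\|{\rm Op}\,a_\tau\|\lessapprox1$ by (A1), and $\|\hat B(-\tau)\|\le C$. Hence

$$(2\pi\hbar)^{d/2}\|\hat K-{\rm Op}\,K\|_{\rm HS}\lessapprox s\varepsilon^{5/4},\qquad K=a_\tau\#_\hbar b_{-\tau}-b_{-\tau}\#_\hbar a_\tau.\tag{A6}$$

### The commutator away from $\mathcal K$

For a phase-space point $X$, put

$$f(\xi)=a_\tau(X+\varepsilon\xi),\qquad g(\xi)=b_{-\tau}(X+\varepsilon\xi).$$

By (A4), their derivatives of any fixed order are $\lessapprox1$. Since $K(X)=(f\#_sg-g\#_sf)(0)$, equations (A2) and (A3) give

$$|K(X)|\lessapprox s\,\|\nabla f\|_{N,m}\|\nabla g\|_{N,m}.\tag{A7}$$

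Let $\mathcal T=\{|u|,|v|\le R\varepsilon,\ z\in\mathcal K\}$. We show that

$$\|K\|_{L^2(\mathcal T^c)}\lessapprox s\varepsilon^{13/12}.\tag{A8}$$

For $|X|>C(1+t)$, the function $f$ vanishes on $|\xi|<|X|/2\varepsilon$. Thus $|K|\lessapprox s(\varepsilon/|X|)^m$, and this region is negligible.

*Case (I).* Suppose $X_1\in{\rm supp}\,a_\tau$ and $X_2\in{\rm supp}\,b_{-\tau}$ both lie within $R^{1/2}\varepsilon$ of $X$. Well outside $\mathcal B$, convexity forces $X_1$ to have radial momentum below a negative constant, and $X_2$ to have it above a positive constant. Both points therefore lie in a fixed ball.

The trajectory of $X_1$ stays in this ball for forward time $\tau$, and that of $X_2$ for backward time $\tau$. The two trajectories are close over any fixed time interval. It follows that $X_1$ stays in $\mathcal N$ for forward times up to $\tau-O(1)$, and $X_2$ for the corresponding backward times. Thus $|u(X_1)|,|v(X_2)|\lessapprox\varepsilon$, which implies $X\in\mathcal T$ when $\eta$ is small.

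For $X\notin\mathcal T$, one of $f,g$ consequently vanishes on $|\xi|\le R^{1/2}$. Then (A7) gives $|K|\lessapprox sR^{-m/2}\le s\varepsilon^2$, proving (A8).

*Case (II).* By (A5), $|\nabla f|,|\nabla g|\lessapprox\varepsilon/\rho(X)$ on $|\xi|\le\rho(X)/2\varepsilon$. Interpolate on unit balls with the bounds on derivatives of order $4N+1$, and use the weight outside this region. The result is

$$\|\nabla f\|_{N,m},\ \|\nabla g\|_{N,m}\lessapprox(1+\rho/\varepsilon)^{-3/4}.\tag{A9}$$

At a fixed distance from the separatrix, this gives $|K|\lessapprox s\varepsilon^{3/2}$.

Near the separatrix, let $e=X_h(X)/|\nabla h(X)|$. The identity $X_h\cdot\nabla a_\tau=(X_h\cdot\nabla a)_\tau$ gives

$$\partial_ef=\frac{\varepsilon}{|\nabla h(X)|}\Big[(X_h\cdot\nabla a)_\tau(X+\varepsilon\xi)-\frac{X_h(X+\varepsilon\xi)-X_h(X)}{\varepsilon}\cdot\nabla f\Big].$$

Hence $\|\partial_ef\|_{N,m}\lessapprox\varepsilon/|X|$, and likewise for $g$. In an orthonormal frame containing $e$, each term of (A3) has one derivative along $e$. Therefore

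$$|K(X)|\lessapprox s\,\frac{\varepsilon}{|X|}\,(1+\rho/\varepsilon)^{-3/4}.$$

Integrate the square first across the separatrix and then along it, over $|X|\ge R\varepsilon/C$. This gives a bound $\lessapprox s^2\varepsilon^3/(R\varepsilon)=s^2\varepsilon^{13/6}$, proving (A8).

### The commutator near $\mathcal K$

Let $X=(u,v,z)\in\mathcal T$ and $|\xi|\le2R$. Compare the trajectory of $X+\varepsilon\xi$ with that of

$$X'=(u+\varepsilon\,du\cdot\xi,\ 0,\ z),$$

where $du$ is evaluated at $(0,0,z)$. Initially the $u$ coordinates differ by $O(R^2\varepsilon^2)$, and the other coordinates by $O(R\varepsilon)$.

While both trajectories are in $\mathcal N$, equation (2) keeps the differences in $v$ and $z$ at $\lessapprox R\varepsilon$. The integrated growth rates of $u$ then differ by $\lessapprox R\varepsilon$. Since the amplification of $u$ is $\lessapprox\varepsilon^{-1}$, the trajectories stay within $\lessapprox R^2\varepsilon$ of each other.

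Neither trajectory leaves $\mathcal N$ before time $(\omega+\eta)^{-1}\ln(1/CR\varepsilon)$. By (A4), the time remaining until $\tau$ amplifies their separation by a factor $\lessapprox R$. Thus $|f-f_0|\lessapprox R^3\varepsilon=\varepsilon^{1/2}$ on $|\xi|\le2R$, where

$$f_0(\xi)=a_\tau(X')=w^+_{\varphi_\tau z}\big(e^{\Lambda_\tau(z)}(u+\varepsilon\,du\cdot\xi)\big).$$

The derivatives of $f$ and $f_0$ up to order $2N+2$ are $\lessapprox1$. Interpolating on $|\xi|\le R$, and using the weight elsewhere, gives

$$\|\nabla(f-f_0)\|_{N,m}\lessapprox\varepsilon^{1/4}.$$

The same estimate holds for $g$, with

$$g_0(\xi)=w^-_{\varphi_{-\tau}z}\big(e^{\Lambda_\tau(\varphi_{-\tau}z)}(v+\varepsilon\,dv\cdot\xi)\big).$$

The functions $f_0,g_0$ depend on two affine forms, and $\{u,v\}=1$ on $\mathcal K$. Their Moyal commutator at $\xi=0$ is therefore exactly

$$K_0(X)=\Gamma_z\big(e^{\Lambda_\tau(z)}u,\ e^{\Lambda_\tau(\varphi_{-\tau}z)}v\big).$$

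Here $\Gamma_z$ is the symbol of the commutator in (4) for the pair $w^+_{\varphi_\tau z},w^-_{\varphi_{-\tau}z}$, with $\sigma=\hbar e^{\Lambda_t(\varphi_{-\tau}z)}$.

By (A2) and (A3), $|K-K_0|\lessapprox s\varepsilon^{1/4}$ on $\mathcal T$. This set has volume $O(R^2\varepsilon^2)$, so

$$\|K-K_0\|_{L^2(\mathcal T)}\lessapprox s\varepsilon^{13/12}.\tag{A10}$$

The same two equations, together with the decay of the derivatives of $w^\pm$, give

$$|\Gamma_z(u,v)|\lessapprox s(1+|u|)^{-2}(1+|v|)^{-2}.$$

Consequently $\|K\|_2\lessapprox s\varepsilon$. Moreover, extending the integral of $|K_0|^2$ to all $u,v$ changes it by $\lessapprox s^2\varepsilon^2R^{-3}$. By (A1) and a change of variables, the extended integral is

$$\iint|K_0|^2\,du\,dv=2\pi\hbar\,G\big(\hbar e^{\Lambda_t(\varphi_{-\tau}z)};w^+_{\varphi_\tau z},w^-_{\varphi_{-\tau}z}\big).\tag{A11}$$

### The Boltzmann weight

Choose a smooth $\chi(E)$ equal to one for $|E-V_b|\le3\Delta/2$ and zero for $|E-V_b|\ge2\Delta$. Set

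$$F_1=\chi e^{-\nu\beta(E-V_b)/2},\qquad F_2=\chi e^{-(1-\nu)\beta(E-V_b)/2}.$$

The semiclassical functional calculus [14] gives two facts. First, $(1-\chi(\hat H))\hat A$ and $(1-\chi(\hat H))\hat B$ are $O(\hbar^\infty)$ in Hilbert–Schmidt norm. Second, $\|F_i(\hat H)-{\rm Op}(F_i\circ h)\|\lessapprox\hbar$, since this remainder is controlled by finitely many derivatives of $F_i$.

The cutoff $\chi(\hat H)$ commutes with the propagator, and $\|e^{-\beta(\hat H-V_b)}\|$ is at most a fixed power of $\hbar^{-1}$. Thus

$$Ze^{\beta V_b}C(t)=\|F_1(\hat H)\hat KF_2(\hat H)\|_{\rm HS}^2+O(\hbar^\infty).$$

Differentiating (A3), and using (A1) and (A4), gives $\|\nabla K\|_2\lessapprox\hbar\varepsilon^{-5/2}$. The Moyal products of $K$ with $F_1\circ h$ and $F_2\circ h$ may therefore be replaced by ordinary products. The resulting $L^2$ error is

$$\lessapprox\hbar(\|K\|_2+\|\nabla K\|_2)\lessapprox s\varepsilon^{3/2}.$$

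On $\mathcal T$, replacing $F_i(h(X))$ by $F_i(h(z))$ costs $\lessapprox R\varepsilon$. Also $\chi(h(z))=1$ wherever $K_0\ne0$.

Combining these facts with (A6), (A8), (A10) and (A11), we obtain

$$\Big|(2\pi\hbar)^dZe^{\beta V_b}C(t)-2\pi\hbar\int_{\mathcal K}e^{-\beta(h-V_b)}G\,dz\Big|\lessapprox s^2\varepsilon^{25/12}.$$

Divide by $2\pi\hbar=2\pi s\varepsilon^2$ and make the measure-preserving substitution $z\to\varphi_\tau z$. The error becomes $\lessapprox se^{-\omega t/24}$. Choosing $\eta$ sufficiently small gives (5). ∎

## Appendix B: The thermal factor

Put $h$ on $\mathcal K$ in Birkhoff normal form through fourth order. Its actions satisfy

$$h-V_b=\Omega\cdot J+O(|z|^4),\qquad\dot J=O(|z|^5).$$

Energy conservation gives $|\varphi_rz|\asymp|z|$ for all $r$.

Under the linearised flow, every complex monomial of degree one or two, except the $J_j$, oscillates with nonzero frequency. Each is therefore a time derivative up to higher-order terms. Hence, for some constants $\kappa_j$ and a polynomial $P$ with $P(0)=0$,

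$$\Lambda=\omega-\kappa\cdot J+\dot P+O(|z|^3).\tag{B1}$$

Integrating, and using $\beta\le Mt$,

$$\Lambda_t(z)-\omega t-\beta(h-V_b)=-\frac1t\int_0^t\mu\cdot J(\varphi_rz)\,dr+O(|z|+t|z|^3).$$

The integrand of (5) vanishes above energy $V_b+\Delta$. Since $\mu_j\ge t/M$, the right-hand side above is at most $C-C^{-1}t|z|^2$ when $\Delta$ is small. We also take $\Delta\le c/M$, so that the theorem applies. As $G\le C\sigma$, the integrand of (5) divided by $s$ is bounded by a Gaussian in $t^{1/2}z$.

For bounded $t^{1/2}z$, the actions change over time $t$ by $O(t^{-3/2})$. Therefore

$$\Lambda_t=\omega t-t\kappa\cdot J+O(t^{-1/2}),\qquad\beta(h-V_b)=\beta\Omega\cdot J+O(t^{-1}).$$

In addition, the derivatives of $w^+_{\varphi_tz}$ and $w^-_z$ converge in $L^2$ to their values at $z=0$. Dominated convergence, uniformly in the stated parameters, now gives

$$\int_{\mathcal K}e^{-\beta(h-V_b)}G\,dz=(2\pi)^n\mathcal As\int_{\mathbb R_+^n}e^{-\mu\cdot J}Q(se^{-t\kappa\cdot J})\,dJ+o(st^{-n}).$$

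The parameters $\mu_j/t$ and $s$ range over compact sets, on which $\overline Q$ is continuous and positive. The main term is thus of order $st^{-n}$ and dominates both errors. This proves (8).

It remains to identify $\kappa_j$. It depends continuously on the Taylor coefficients of $V$, so we may assume that the frequencies are incommensurate. By (B1), the Floquet exponent of the $j$th Lyapunov periodic orbit is $\bar\Lambda=\omega-\kappa_jJ_j+o(J_j)$.

This orbit has $q_j=A_j\cos\Omega_jt+O(A_j^2)$, with $A_j^2=2J_j/\Omega_j$ to leading order. Its mean displacements are $\bar q_m=-V_{jjm}A_j^2/4\zeta_m$. A variation $\delta q_0\simeq e^{\omega t}$ drives, at first order,

$$\delta q_m=-\frac{A_j}2V_{0jm}\sum_\pm\frac{e^{(\omega\pm i\Omega_j)t}}{(\omega\pm i\Omega_j)^2+\zeta_m}.$$

The non-oscillating terms of order $A_j^2$ in the equation for $\delta q_0$ then give

$$\bar\Lambda^2-\omega^2=-\frac{A_j^2}4V_{00jj}-\sum_mV_{00m}\bar q_m+\frac{A_j^2}2\sum_m{\rm Re}\frac{V_{0jm}^2}{(\omega+i\Omega_j)^2+\zeta_m}.$$

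Equating this to $-2\omega\kappa_jJ_j$ yields (7). ∎

## References

[1] A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **28**, 1200 (1969).

[2] J. Maldacena, S. H. Shenker and D. Stanford, JHEP **08** (2016) 106.

[3] T. Xu, T. Scaffidi and X. Cao, Phys. Rev. Lett. **124**, 140602 (2020).

[4] K. Hashimoto, K.-B. Huh, K.-Y. Kim and R. Watanabe, arXiv:2007.04746.

[5] M. Steinhuber, P. Schlagheck, J.-D. Urbina and K. Richter, arXiv:2303.14839.

[6] V. G. Sadhasivam, A. C. Hunt, L. Meuser, Y. Litman and S. C. Althorpe, arXiv:2304.05913.

[7] V. G. Sadhasivam, L. Meuser, D. R. Reichman and S. C. Althorpe, arXiv:2212.10202.

[8] S. Wiggins, arXiv:2604.12369.

[9] T. R. Michel, M. Steinhuber, J. D. Urbina and P. Schlagheck, arXiv:2603.26480.

[10] J. Cotler and F. Hernández, arXiv:2608.27350.

[11] J. Rammensee, J.-D. Urbina and K. Richter, Phys. Rev. Lett. **121**, 124101 (2018).

[12] S. H. Shenker and D. Stanford, JHEP **05** (2015) 132.

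[13] W. H. Miller, R. Hernandez, N. C. Handy, D. Jayatilaka and A. Willetts, Chem. Phys. Lett. **172**, 62 (1990).

[14] M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chap. 4; M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999), Chaps. 7–9.

[15] N. Fenichel, J. Differential Equations **31**, 53 (1979); L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev and L. O. Chua, *Methods of Qualitative Theory in Nonlinear Dynamics, Part I* (World Scientific, 1998), Chap. 5.

[16] A. Bouzouina and D. Robert, Duke Math. J. **111**, 223 (2002); N. Anantharaman and S. Nonnenmacher, Ann. Inst. Fourier **57**, 2465 (2007).
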